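\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\sys}{sys}

\title[The discrete systolic inequality via Pascal's rule]{The systolic inequality for the number of vertices via Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avvakumov, Balitskiy, Hubard, and Karasev bounded from below the number of vertices of a combinatorially essential simplicial complex in terms of its edge-path systole. We give a shorter proof of their theorem. We remove largest inessential sets greedily, and one exchange of vertices shows that the sizes of the remaining sets inside concentric balls dominate Pascal's triangle. No covering spaces, no induction over complexes, and no separate one-dimensional case are needed. The resulting bound is also somewhat stronger than the original one.
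\end{abstract}

\maketitle

\section{Introduction}

How many vertices must a topologically complicated simplicial complex have if all its short loops are contractible? Avvakumov, Balitskiy, Hubard, and Karasev \cite{abhk} gave a lower bound by a sum of binomial coefficients, recalled as Theorem~\ref{theorem:vertices} below. In this note we derive their bound from a single inequality, which takes the form of Pascal's rule. The complete proof is in Section~\ref{section:proof} and relies on no earlier systolic result.

\subsection{The discrete systolic inequality}

Gromov \cite{gromov} proved that the length of a shortest non-contractible curve in an essential Riemannian $n$-manifold is at most a dimensional constant times the $n$th root of the volume. Versions for triangulated manifolds, with the number of facets in place of the volume, appeared in \cite{chm} and \cite{klm}. The version in \cite{abhk} counts vertices and applies to arbitrary complexes. Let us recall its setting.

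Throughout, $X$ is a simplicial complex with vertex set $V(X)$. We take $X$ to be finite, as we may when bounding $|V(X)|$ from below. A \emph{loop} is a closed path along the edges, and a \emph{cycle} is a loop without repeated vertices.

\begin{definition}
The \emph{systole} $\sys X$ is the least number of edges in a loop that is not null-homotopic in $X$.
\end{definition}

\begin{definition}
A set $Y\subseteq V(X)$ is \emph{inessential} if every loop with all its vertices in $Y$ is null-homotopic in $X$.
\end{definition}

Equivalently, each component of the subcomplex induced on $Y$ maps trivially to $X$ on the level of $\pi_1$. It is enough to test cycles, since a loop visiting a vertex twice splits into two shorter loops.

\begin{definition}
The complex $X$ is \emph{combinatorially $n$-essential} if $V(X)$ has no partition into at most $n$ inessential sets.
\end{definition}

For $n\ge 1$ such a complex has $3\le \sys X<\infty$.

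\begin{theorem}[{\cite[Theorem~1.4]{abhk}}]
\label{theorem:vertices}
If $X$ is combinatorially $n$-essential, $n\ge 1$, and $k=\left\lfloor \frac{\sys X}{2}\right\rfloor$, then
\[
|V(X)|\ge \binom{n+k-1}{n-1}+2\binom{n+k-1}{n}-1\ge \binom{n+k}{n}\ge \frac{1}{n!}\left\lceil\frac{\sys X}{2}\right\rceil^n .
\]
\end{theorem}

\subsection{Growth of metric balls}

As in \cite{abhk}, all the required vertices will be found in one ball. Write $d$ for the edge-distance in $X$, which is infinite between different components, and put $B(x,i)=\{v\in V(X) : d(x,v)\le i\}$.

\begin{theorem}
\label{theorem:balls}
If $X$ is combinatorially $n$-essential, $n\ge 1$, then it has a vertex $x$ such that, for integers $i\ge 0$,
\[
|B(x,i)|\ge
\begin{cases}
2\binom{n+i}{n}-1 & \text{if } 2i<\sys X,\\[4pt]
2\binom{n+i}{n}-1-n & \text{if } 2i=\sys X.
\end{cases}
\]
\end{theorem}

This contains Theorem~\ref{theorem:vertices}. It also contains the estimate for balls in \cite[Theorem~1.7]{abhk}, which equals $2\binom{n+i}{n}-\binom{n+i-1}{n-1}$ for $i<k$ and is one less than this expression for $i=k$.

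\begin{remark}
For a fixed systole and $n\to\infty$, the bound on $|V(X)|$ from Theorem~\ref{theorem:balls} is asymptotically twice that of Theorem~\ref{theorem:vertices}. For fixed $n$ and growing systole the leading terms agree. The new bound is attained by polygons when $n=1$. When the systole is $3$, it is attained for every $n$ by the complete graph $K_{2n+1}$ of \cite[Remark~1.17]{abhk}, for which Theorem~\ref{theorem:vertices} gives $n+1$.
\end{remark}

\subsection{Comparison with earlier arguments}

The only earlier proof of Theorem~\ref{theorem:vertices} known to us is that of \cite{abhk}, reproduced by Kamal and Karasev in \cite{kk}. It discretizes the minimal hypersurface method of Guth \cite{guth}, Papasoglu \cite{papasoglu}, and Nabutovsky \cite{nabutovsky}. Our basic move, comparing an extremal set with its modification in a ball, comes from these papers. We make two changes, which let us drop the rest of the argument.

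\begin{itemize}
\item
In \cite{abhk} the modified inessential set avoids the whole boundary sphere of the ball. Started from a single point, the resulting inequality gives only $\binom{n+k}{n}$. The full bound therefore requires a separate count along a non-contractible loop for $n=1$. We let the set \emph{keep one vertex of the sphere}, which is harmless because a cycle cannot both enter and leave through one vertex. The inequality becomes strict, and a single point is now enough to start the count. This is also the source of the better bound.

\item
In \cite{abhk} one inducts on the complex. For this the theorem is first generalized to arbitrary covering maps, a triviality radius is passed down to subcomplexes, and each step involves a summation over spheres. We choose all the sets and the center beforehand, and measure everything in $X$. What is left is Pascal's rule for an array of integers, used as in the Erd\H{o}s--Szekeres bound for Ramsey numbers \cite{es}.
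\end{itemize}

Related estimates for graphs whose balls have small chromatic number go back to Kierstead, Szemer\'edi, and Trotter \cite{kst}. In that setting Bogdanov \cite{bogdanov} also repeatedly removes a large set, one whose components lie in balls.

The cup-length and Riemannian theorems of \cite{abhk} are separate results and are not treated here.

\section{Using largest inessential sets}
\label{section:proof}

Put $s=\sys X$. Once a vertex $x$ is chosen, we abbreviate $B(x,i)$ to $B_i$. The word ``largest'' refers to cardinality.

\begin{lemma}
\label{lemma:exchange}
Let $Y$ be a largest inessential subset of a set $W\subseteq V(X)$, let $x\in W\setminus Y$, and let $1\le i\le s/2$. Then
\[
|Y\cap B_i|\ge |W\cap B_{i-1}|,
\]
and the inequality is strict if $2i<s$.
\end{lemma}

\begin{proof}
Let $S=B_i\setminus B_{i-1}$. If $2i<s$ and $Y$ meets $S$, let $T$ consist of one vertex of $Y\cap S$; otherwise let $T$ be empty. We claim that
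\[
Y'=(W\cap B_{i-1})\sqcup T\sqcup (Y\setminus B_i)
\]
is inessential. A cycle in $Y'$ has at most one vertex on the sphere $S$, which separates $B_{i-1}$ from the complement of $B_i$. So the cycle lies either in $T\cup(Y\setminus B_i)\subseteq Y$ or in $B_{i-1}\cup T$. In the second case, shortest paths in $X$ from $x$ to its vertices split it into loops, one for each of its edges $uv$, of length
\[
d(x,u)+1+d(v,x)\le 2i-1+|T|<s .
\]
In both cases the cycle is null-homotopic, as claimed.

Hence $|Y|\ge |Y'|$, that is, $|Y\cap B_i|\ge |W\cap B_{i-1}|+|T|$. Finally, $Y$ does meet $S$, since otherwise $Y'\supseteq Y\cup\{x\}$ would be larger than $Y$. So $|T|=1$ whenever $2i<s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:balls}]
Put $W_n=V(X)$. For $j=n,\ldots,1$, let $Y_j$ be a largest inessential subset of $W_j$, and put $W_{j-1}=W_j\setminus Y_j$. Since $X$ is combinatorially $n$-essential, some vertex $x\in W_0$ is left over. Consider the numbers
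\[
f(i,j)=|W_j\cap B_i|,\qquad 0\le i\le s/2,\quad 0\le j\le n .
\]
All of them are at least $1$, as they count $x$. Put $e_i=1$ if $2i=s$, and $e_i=0$ otherwise. For $i,j\ge 1$, Lemma~\ref{lemma:exchange} gives
\begin{equation}
\label{equation:pascal}
f(i,j)=f(i,j-1)+|Y_j\cap B_i|\ge f(i,j-1)+f(i-1,j)+1-e_i .
\end{equation}
The numbers $p(i,j)=2\binom{i+j}{j}-1-je_i$ equal $1$ when $i=0$ or $j=0$. For $i,j\ge 1$ we have $e_{i-1}=0$, so Pascal's rule gives $p(i,j)=p(i,j-1)+p(i-1,j)+1-e_i$. By \eqref{equation:pascal} and induction on $i+j$, we get $f(i,j)\ge p(i,j)$. The case $j=n$ is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:vertices}]
Since $k\ge 1$, we have $\binom{n+k-1}{n-1}\ge n$. Theorem~\ref{theorem:balls} with $i=k$ therefore yields
\[
|V(X)|\ge 2\binom{n+k}{n}-1-\binom{n+k-1}{n-1}=\binom{n+k-1}{n-1}+2\binom{n+k-1}{n}-1 .
\]
The right-hand side equals
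\[
\binom{n+k}{n}+\binom{n+k-1}{n}-1\ge\binom{n+k}{n}\ge \frac{(k+1)^n}{n!}\ge \frac{1}{n!}\left\lceil\frac{s}{2}\right\rceil^n. \qedhere
\]
\end{proof}

\section*{Appendix: essentiality relative to a cover}

Although covering spaces play no role above, the version for a covering map $\pi:\widetilde X\to X$ in \cite[Theorem~2.4]{abhk} has its own applications, for example to odd cycles and the chromatic number in \cite{kk}. We note that the same proof gives it.

Call a loop \emph{trivial} if all its lifts to $\widetilde X$ are closed. This property is invariant under free homotopy and is preserved by products and inverses, and Section~\ref{section:proof} uses nothing else about null-homotopic loops. So Theorem~\ref{theorem:balls} remains true with ``trivial'' in place of ``null-homotopic'' in all the definitions. If $\pi$ is a trivial cover over the subcomplex induced on every ball of radius $r$, then the systole in this sense is at least $2r+2$, because any shorter loop lies in such a ball. The estimates thus hold for all radii $i\le r+1$, which is the range in \cite{abhk}.

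\end{document}
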